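\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title[Difference operators and algebraic integrability]
{Difference Operators on Abelian Varieties and Algebraic Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

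\begin{abstract}
Let $L$ be a scalar partial difference operator whose coefficients are
meromorphic on an abelian variety and whose extreme shifts generate a dense
subgroup. We prove that $L$ has a Baker--Akhiezer function if and only if
the poles of its powers stay bounded, and that $L$ is then algebraically
integrable. The condition holds whenever $L$ preserves a space of
quasi-invariants. No commuting operators, no symmetry group and no special
form of the singularities are assumed. This proves a difference counterpart
of the conjecture of Chalykh, Etingof and Oblomkov on generalized Lam\'e
operators, and it confirms Chalykh's prediction that the elliptic operator
of the deformed $A_n$ system is algebraically integrable.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence problem for Baker--Akhiezer
functions in several variables. In one variable they can be built from
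almost arbitrary spectral data. In several variables their defining
conditions are overdetermined. For Macdonald operators with integer
coupling, Chalykh \cite{C} solved the problem starting from a single
observation: such an operator preserves a ring of \emph{quasi-invariants},
that is, of functions taking equal values on certain pairs of parallel
hyperplanes. Applying a suitable polynomial in the operator to a simple
quasi-invariant, he obtained a Baker--Akhiezer function, and from it a
commutative ring of difference operators of rank one. The existence of such
a ring is what is meant by \emph{algebraic integrability} \cite{CV,BEG}.

At the end of \cite{C} it is pointed out that the invariance property
survives for an elliptic version of the operator of the deformed $A_n$
system, and this is taken as a sign of algebraic integrability. The method
of \cite{C} gives no proof, since it works by shrinking the Newton polytope
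of a trigonometric polynomial. So the question is whether invariance, which
is a local property of one operator, forces integrability by itself.

For Schr\"odinger operators with elliptic potentials this was conjectured by
Chalykh, Etingof and Oblomkov \cite{CEO}. In dimension one it is a theorem
of Gesztesy and Weikard \cite{GW}. In higher dimensions it is proved in
\cite{CEO}, using differential Galois theory \cite{BEG}, under the
additional hypothesis that a complete family of commuting operators is
given. The same paper treats two difference operators in rank two and asks
for a general theory in the difference setting. The other results that we
know of also concern particular operators. The two-body Ruijsenaars operator
was studied by Krichever and Zabrodin \cite{KZ} and by Felder and Varchenko
\cite{FV}, and Billey \cite{B} found Bethe eigenfunctions for any number of
particles. Complete integrability is known for the Ruijsenaars operators
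\cite{R}, for their analogues for root systems \cite{KH}, and for their
deformations \cite{HLNR}. These proofs rely on explicit theta function
identities or on $R$-matrices.

We answer the question in the affirmative, for difference operators of any
order on any abelian variety. Call $L$ \emph{tame} if there is a theta
function $\Theta$ such that all the operators $\Theta L^N\Theta$, $N\ge0$,
have entire coefficients. This holds exactly when $L$ preserves a space of
functions lying between $\Theta\cO$ and $\Theta^{-1}\cO$, where $\cO$ is the
ring of entire functions. Suppose that the vertices of the Newton polytope
of $L$ generate a Zariski dense subgroup of the abelian variety. We show
that $L$ has a Baker--Akhiezer function if and only if it is tame (Theorem
\ref{exist}). A tame operator lies in a commutative ring of rank one
(Theorem \ref{alin}), whose joint eigenfunctions are ratios of theta
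functions (Theorem \ref{bloch}). In particular, complete integrability is
part of the conclusion.

Our model is Krichever's proof of the trisecant conjecture \cite{K}, see also
\cite{KS}. There one first constructs a formal wave function, and then uses
the finite dimensionality of spaces of theta functions to obtain commuting
operators in one direction. We also borrow the idea of encoding
quasi-invariants by a one-sided ideal of operators, as in \cite{BC}. Two new
arguments are needed for several directions. The first concerns the
intersections of the polar divisors, where the conditions on the wave
function might be incompatible. We show that the obstruction has a
cohomology class independent of the direction of expansion, and that this
class must vanish. The second argument produces finite operators from formal
ones. It suffices to cancel the terms lying on the boundary of a large box,
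and these are far fewer than the terms inside.

The equivalence that we prove is between tameness and the existence of a
Baker--Akhiezer function. We do not prove a converse starting from an
abstract commutative ring of rank one. The applications require integer
couplings and a step of infinite order.

Section 2 introduces tame operators and contains the cohomological argument.
The Baker--Akhiezer function is constructed in Section 3. In Section 4 we
deduce algebraic integrability and prove that the formal eigenfunctions
converge. Section 5 treats elliptic Macdonald--Ruijsenaars operators, the
deformed $A_n$ system, and a family of examples with arbitrarily many
parameters.

\section{Difference operators on abelian varieties}

\subsection{Notations}
Let $X=V/\Lambda$ be a complex abelian variety of positive dimension. We
write $\cO$ and $\cM$ for the entire and the meromorphic functions on $V$,
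and $K\subset\cM$ for the $\Lambda$-periodic ones. A \emph{theta function}
is a nonzero $\Theta\in\cO$ whose divisor is $\Lambda$-invariant. A
\emph{Bloch function} is a nonzero $\theta\in\cM$ with
$\theta(z+\lambda)=b_\lambda\theta(z)$ for $\lambda\in\Lambda$, where the
$b_\lambda$ are constants. The divisors of Bloch functions are the divisors
on $X$ with zero Chern class. Hence an entire Bloch function has no zeros.
For standard facts on abelian varieties see \cite{BL}.

Fix a subgroup $\Gamma\subset V$, not necessarily discrete, and an
isomorphism $\Gamma\cong\ZZ^r$. Let $|\gamma|$ be the maximum norm on
$\ZZ^r$, and put $\Pi_R=\{\gamma:|\gamma|\le R\}$. A difference operator is
a finite sum
$$
E=\sum_{\gamma\in\Gamma}e_\gamma(z)T^\gamma,\qquad
(T^\gamma f)(z)=f(z+\gamma).
$$
Its \emph{support} is the set of $\gamma$ with $e_\gamma\ne0$. Operators
with coefficients in a ring $F$ form the algebra $F[\Gamma]$, and we put
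$\DD=K[\Gamma]$. We call an operator \emph{entire}, or \emph{constant}, if
all its coefficients are. By Lagrange interpolation, $E$ is entire if and
only if $E\cO\subset\cO$. For $\lambda\in\Lambda$ we put
$\tau_\lambda E=\sum e_\gamma(z+\lambda)T^\gamma$.

A \emph{height} is an injective homomorphism $h:\Gamma\to\mathbb R$. It
determines the \emph{leading term} $e_\gamma T^\gamma$ of an operator,
namely the term with the largest $h(\gamma)$, and we call this $\gamma$ the
\emph{leading exponent}. Let $F((\Gamma))$ be the algebra of formal series
$\sum e_\gamma T^\gamma$ having only finitely many terms with
$h(\gamma)\ge c$ for each real $c$. A series is invertible in $F((\Gamma))$
if its leading coefficient is invertible in $F$.

The \emph{Newton polytope} of an operator is the convex hull of its support
in $\Gamma\otimes\mathbb R$. Each of its vertices is the leading exponent
for some height.

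\subsection{Tame operators}

\begin{definition}
An operator $L\in\DD$ is \emph{nondegenerate} if the vertices of its Newton
polytope generate a Zariski dense subgroup of $X$. It is \emph{tame} if
there is a theta function $\Theta$ such that
\begin{equation}\label{tame}
\Theta L^N\Theta\ \text{ is entire for all }N\ge0.
\end{equation}
\end{definition}

Condition \eqref{tame} is equivalent to the existence of a subspace
$\cQ\subset\cM$ with
\begin{equation}\label{Q}
\Theta\cO\subset\cQ\subset\Theta^{-1}\cO,\qquad L\cQ\subset\cQ .
\end{equation}
Indeed, \eqref{Q} gives $\Theta L^N\Theta\cO\subset\cO$, and conversely one
can take $\cQ=\sum_NL^N\Theta\cO$. Spaces of quasi-invariants satisfy the
inclusions in \eqref{Q}, with $\Theta$ vanishing on the hyperplanes where
the conditions are imposed. Both \eqref{tame} and \eqref{Q} persist when
$\Theta$ is multiplied by another theta function. So we always assume that
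the divisor $D$ of $\Theta$ on $X$ is ample.

\subsection{Leading coefficients}
For a tame operator $L$ put
$$
I=\sum_{N\ge0}L^N\Theta\,\cO[\Gamma],\qquad
I'=\sum_{N\ge0}\cO[\Gamma]\,\Theta L^N .
$$
By \eqref{tame}, all operators in $I'I$ are entire. The whole construction
rests on the following fact.

\begin{prop}\label{lead}
Let $L$ be tame and nondegenerate. For every height there are $S\in I$,
$P\in I'$ and a Bloch function $\theta$ such that the leading terms of $S$
and $P$ are $\theta T^0$ and $\theta^{-1}T^0$, respectively.
\end{prop}

To prove this we pass to algebraic sheaves on $X$. Regard $\DD$ as a
constant sheaf of $\cO_X$-modules under \emph{right} multiplication. Let
$\cI\subset\DD$ be the subsheaf whose stalk $\cI_p$ at $p\in X$ consists of
the finite sums of operators
$$
L^NfT^\gamma,\qquad N\ge0,\quad\gamma\in\Gamma,\quad
f\in\cO_X(-D)_{p-\gamma}.
$$
For fixed $N$ and $\gamma$ these operators form a line bundle, so $\cI$ is
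quasi-coherent. We have
\begin{equation}\label{equiv}
L\cI_p\subset\cI_p,\qquad \cI_pT^\gamma=\cI_{p+\gamma}.
\end{equation}
By \eqref{tame}, the coefficient of $T^\gamma$ in an element of $\cI_p$
lies in $\cO_X(D)_{p-\gamma}$. Hence, for a finite set $\Pi\subset\Gamma$,
the sections supported in $\Pi$ form a coherent subsheaf $\cI_\Pi$.

Fix a height $h$. For finite $\Pi\ni0$, let $\cJ_\Pi$ be the sheaf of
coefficients of $T^0$ in the sections of $\cI$ supported in
$\Pi\cap\{h\le0\}$. Then
$$
\cO_X(-D)\subset\cJ_\Pi\subset\cO_X(D),
$$
and $\cJ_\Pi$ increases with $\Pi$. As $\cO_X(D)$ is Noetherian, $\cJ_\Pi$
equals a fixed coherent sheaf $\cJ^h$ for all sufficiently large $\Pi$.

\begin{lemma}\label{chern}
The Chern character $\ch\cJ^h\in H^*(X,\mathbb R)$ does not depend on $h$.
\end{lemma}

\begin{proof}
Ordering the points of $\Pi_R$ by height gives a filtration of
$\cI_{\Pi_R}$. By \eqref{equiv}, the quotient corresponding to $\gamma$ is
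a translate of $\cJ_{\Pi_R-\gamma}$. Translations act trivially on
cohomology, so
$$
\ch\cI_{\Pi_R}=\sum_{\gamma\in\Pi_R}\ch\cJ_{\Pi_R-\gamma}.
$$
Each $\Pi_R-\gamma$ is a box containing $0$, and such boxes are indexed by
$\ZZ_{\ge0}^{2r}$. Every infinite sequence in $\ZZ_{\ge0}^{2r}$ has an
infinite nondecreasing subsequence. So infinitely many different sheaves
$\cJ_{\Pi_R-\gamma}$ would give a strictly increasing chain in $\cO_X(D)$,
and therefore only finitely many occur. Moreover,
$\cJ_{\Pi_R-\gamma}=\cJ^h$ unless $\gamma$ lies within a fixed distance of
the boundary of $\Pi_R$. Thus
$$
\ch\cJ^h=\lim_{R\to\infty}(2R+1)^{-r}\ch\cI_{\Pi_R},
$$
and the right-hand side does not involve $h$.
\end{proof}

\begin{lemma}\label{shift}
If $aT^\gamma$ is the leading term of $L$ for the height $h$, then
$t_\gamma^*\cJ^h\cong\cJ^h$, where $t_\gamma$ is the translation by
$\gamma$.
\end{lemma}

\begin{proof}
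If $E\in\cI_p$ has leading term $sT^0$, then
$LET^{-\gamma}\in\cI_{p-\gamma}$ has leading term $a(z)s(z+\gamma)T^0$.
So multiplication by $a$ embeds $t_\gamma^*\cJ^h$ into $\cJ^h$. The cokernel
has zero Chern character. A coherent sheaf on a projective variety with this
property is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lead}]
The sheaf $\cJ^h$ is torsion free of rank one. So it is the tensor product
of a line bundle $M_h$ and the ideal sheaf of a subscheme $Z_h$ of
codimension at least two. Let $\gamma$ be the leading exponent of $L$ for
$h$, and let $A_h$ be the identity component of the Zariski closure of
$\ZZ\gamma$ in $X$. By Lemma \ref{shift}, translation by $\gamma$ preserves
$Z_h$ and the isomorphism class of $M_h$. These conditions are closed, so
the same holds for all translations by $A_h$.

Identify $H^*(X,\mathbb R)$ with the real alternating forms on $V$. Since
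$L$ is nondegenerate, the tangent spaces of the $A_h$ span $V$ as $h$
varies. Consequently, a class of positive degree is zero if, for every $h$,
it is annihilated by contraction with the tangent vectors of $A_h$. We use
this twice.

First, $c_1(M_h)$ is independent of $h$ by Lemma \ref{chern}. The tangent
space of $A_h$ lies in its kernel, because $A_h$ preserves the class of
$M_h$. Hence $c_1(M_h)=0$.

It follows that $\ch\cO_{Z_h}=1-\ch\cJ^h$ is independent of $h$. Suppose
that $Z_h$ is nonempty for one height, and so for all. The term of lowest
degree in $\ch\cO_{Z_h}$ is the class $\xi\ne0$ of the effective cycle
formed by the components of $Z_h$ of maximal dimension. Each component is
invariant under the connected group $A_h$. So $\xi$ is pulled back from
$X/A_h$, and it is annihilated by the tangent vectors of $A_h$. This holds
for every $h$, whence $\xi=0$, a contradiction.

We conclude that $\cJ^h$ is invertible with zero Chern class. Thus its
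analytic pullback to $V$ is generated by a Bloch function $\theta$. Choose a
finite $\Pi\subset\{h\le0\}$ such that $\cI_\Pi$ maps onto $\cJ^h$. The
sheaf $\cI_\Pi$ lies in the image of the direct sum of finitely many of the
line bundles that generate $\cI$. By Cartan's Theorem B on $V$, we can lift
$\theta$ to a section $S$ of the pullback of $\cI_\Pi$, and then lift $S$ to
this direct sum. This writes $S$ as a finite sum of operators
$L^N\Theta gT^\gamma$ with $g\in\cO$. So $S\in I$, and its leading term is
$\theta T^0$.

To find $P$, use the anti-automorphism $(fT^\gamma)^t=T^{-\gamma}f$. The
operator $L^t$ is nondegenerate and satisfies \eqref{tame} with the same
$\Theta$. Applying the result just proved to $L^t$ and $-h$, and
transposing, we get $P\in I'$ with leading term $\theta'T^0$ for some Bloch
function $\theta'$. The leading coefficient $\theta'\theta$ of $PS$ is an
entire Bloch function, so it has no zeros. It remains to replace $P$ by
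$(\theta'\theta)^{-1}P$.
\end{proof}

\section{Baker--Akhiezer functions}

\subsection{Definition}
Fix a height $h$. To a series $W=\sum w_\gamma T^\gamma$ we attach its
symbol
$$
\varphi(z,x)=\sum_\gamma w_\gamma(z)x^\gamma,\qquad
x\in\operatorname{Hom}(\Gamma,\CC^\times).
$$
If $E=\sum e_\gamma T^\gamma$ and $B=\sum B_\gamma T^\gamma$ is constant,
then the relation $EW=WB$ reads
\begin{equation}\label{eigen}
\sum_\gamma e_\gamma(z)\,x^\gamma\varphi(z+\gamma,x)=B(x)\varphi(z,x),
\qquad B(x)=\sum_\gamma B_\gamma x^\gamma .
\end{equation}
When $x^\gamma=e^{\langle k,\gamma\rangle}$ with $k\in V^*$, this says that
$\psi=e^{\langle k,z\rangle}\varphi$ is an eigenfunction of $E$. Every $x$
has this form if a basis of $\Gamma$ is linearly independent over $\CC$.

\begin{definition}
The symbol of a nonzero series $W\in\cM((\Gamma))$ is a
\emph{Baker--Akhiezer (BA) function} for $L$ if
\begin{enumerate}
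\item $W^{-1}LW$ is constant;
\item $\tau_\lambda W=W\beta_\lambda$ for $\lambda\in\Lambda$, with constant
series $\beta_\lambda$;
\item $\Theta W$ and $W^{-1}\Theta$ are entire for some theta function
$\Theta$.
\end{enumerate}
\end{definition}

Thus $\varphi$ is a formal Bloch eigenfunction. Condition (3) says that its
poles, and those of the dual eigenfunction given by $W^{-1}$, are bounded by
a divisor independent of $x$.

\subsection{Existence}

\begin{theorem}\label{exist}
A nondegenerate operator $L\in\DD$ has a BA function if and only if it is
tame.
\end{theorem}

Let us isolate the properties of $P$ and $S$ that will be used. Call
$P,S\in\cM[\Gamma]$ an \emph{admissible pair} if their leading terms are
$\theta^{-1}T^0$ and $\theta T^0$ for a Bloch function $\theta$, and the
operators
$$
\Theta S,\qquad P\Theta,\qquad P\,\tau_\lambda(S)\quad(\lambda\in\Lambda)
$$
are entire. The pair from Proposition \ref{lead} is admissible, because
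$\Theta\in I\cap I'$ and $\tau_\lambda I=I$. For an admissible pair, $PS$ is
entire with leading term $1$, so it is invertible in $\cO((\Gamma))$. We
denote by $C$ the monoid generated by $\supp S$, and by $b_\lambda$ the
multipliers of $\theta$.

\begin{lemma}\label{gauge}
For an admissible pair there is an entire series $G$, supported in $C$ and
with leading term $1$, such that $W=SG$ satisfies conditions {\rm(2)} and
{\rm(3)}. Moreover,
\begin{equation}\label{beta}
\beta_\lambda=b_\lambda\exp\sum_{\gamma\in C\setminus0}
y_\gamma(\lambda)T^\gamma ,
\end{equation}
where the $y_\gamma$ are antilinear forms on $V$.
\end{lemma}

\begin{proof}
Put $B_\lambda=S^{-1}\tau_\lambda(S)=(PS)^{-1}P\tau_\lambda(S)$. This series
is entire, is supported in $C$, and has leading term $b_\lambda$. It
satisfies
$$
B_{\lambda+\mu}=B_\lambda\,\tau_\lambda(B_\mu).
$$
We modify $S$ step by step, running through $\gamma\in C\setminus0$ in order
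of decreasing height. Suppose we have achieved
$$
B_\lambda=\beta_\lambda\,(1+u_\lambda T^\gamma+\text{lower terms}),\qquad
u_\lambda\in\cO,
$$
where $\beta_\lambda$ has the form \eqref{beta} with a finite sum. Since
$\beta_{\lambda+\mu}=\beta_\lambda\beta_\mu$, we get
$u_{\lambda+\mu}(z)=u_\lambda(z)+u_\mu(z+\lambda)$. Every class in
$H^1(\Lambda,\cO)=H^1(X,\cO_X)$ is represented by an antilinear form. Hence
$$
u_\lambda(z)=y_\gamma(\lambda)+g(z)-g(z+\lambda)
$$
for some antilinear $y_\gamma$ and some $g\in\cO$. Replacing $S$ by
$S(1+gT^\gamma)$ changes $u_\lambda$ into $y_\gamma(\lambda)$, which we
absorb into $\beta_\lambda$. Only finitely many elements of $C$ lie above
any given height, so the product $G$ of the factors $1+gT^\gamma$ converges.
This proves (2) and \eqref{beta}.

Condition (3) holds because $\Theta W=(\Theta S)G$ and
$W^{-1}\Theta=G^{-1}(PS)^{-1}(P\Theta)$.
\end{proof}

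\begin{lemma}\label{const}
For $E\in K((\Gamma))$, the series $W^{-1}EW$ is constant if and only if
$PES$ is entire. For every constant series $B$ we have
$WBW^{-1}\in K((\Gamma))$.
\end{lemma}

\begin{proof}
The series $B=W^{-1}EW$ equals $G^{-1}(PS)^{-1}(PES)G$. So it is entire if
and only if $PES$ is. Suppose it is entire but not constant. Write
$B=B_0+bT^\gamma+\text{lower terms}$, where $B_0$ is constant and $b$ is the
first nonconstant coefficient. By (2) we have
$\tau_\lambda(B-B_0)=\beta_\lambda^{-1}(B-B_0)\beta_\lambda$. Comparing
leading terms, we see that $b$ is periodic. Being entire, it is constant,
which is a contradiction.

The last statement follows from (2), since constant series commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If a BA function exists, then
$\Theta L^N\Theta=(\Theta W)(W^{-1}LW)^N(W^{-1}\Theta)$ is entire.
Conversely, let $L$ be tame. Take $P,S$ from Proposition \ref{lead} and $W$
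from Lemma \ref{gauge}. As $PLS\in I'I$ is entire, Lemma \ref{const} gives
condition (1).
\end{proof}

\begin{remark}
Tameness is stronger than membership in an abstract commutative ring of rank
one. For instance, $L=T^\gamma+\wp(z)$ generates such a ring for trivial
reasons, but $L^N$ has the coefficient $\wp^N$.
\end{remark}

\section{Algebraic integrability}

\subsection{Commuting operators}
Let $L$ be tame and nondegenerate. Choose a height for which the leading
exponent of $L$ is nonzero, take $P,S,W$ as above, and put
\begin{equation}\label{A}
\cA=\{E\in\DD:\ PES\text{ is entire}\}.
\end{equation}
Let $\cA_R\subset\cA$ consist of the operators supported in $\Pi_R$.

\begin{theorem}[Algebraic integrability]\label{alin}
The space $\cA$ is a commutative algebra containing $L$. It has the
following properties.

\noindent{\rm(i)} $\dim\cA_R=(2R+1)^r+O(R^{r-1})$.

\noindent{\rm(ii)} $\cA$ has transcendence degree $r$, and it contains
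algebraically independent operators $L_1=L,L_2,\dots,L_r$.

\noindent{\rm(iii)} $\cA$ has rank one, in the following sense. There is a
nonzero $A\in\cA$ such that, for every homomorphism $\chi:\cA\to\CC$ with
$\chi(A)\ne0$, the system
\begin{equation}\label{sys}
E\psi=\chi(E)\psi\qquad(E\in\cA)
\end{equation}
implies first order equations $T^\gamma\psi=f_\gamma\psi$ with
$f_\gamma\in K$, where $\gamma$ runs over a basis of $\Gamma$. In
particular, any two nonzero meromorphic solutions differ by a
$\Gamma$-periodic factor.

\noindent{\rm(iv)} If $\cQ$ satisfies \eqref{Q}, then $\cA$ contains every
operator from $\DD$ that preserves $\cQ$.
\end{theorem}

\begin{proof}
By Lemma \ref{const}, $\cA$ consists of the operators $E\in\DD$ for which
$B_E=W^{-1}EW$ is constant. So it is a commutative domain, and it contains
$L$. The map $E\mapsto B_E$ preserves leading exponents. Hence $\cA_R$ has a
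basis with distinct leading exponents, and $\dim\cA_R\le(2R+1)^r$.

For the lower bound, consider the series
$$
E=\sum_{\gamma\in\Pi_R}c_\gamma WT^\gamma W^{-1}
=\sum_{\delta\in\Gamma}e_\delta T^\delta,\qquad c_\gamma\in\CC .
$$
By Lemma \ref{const}, $e_\delta\in K$ and $PES$ is entire. By condition (3),
$\Theta E\Theta$ is entire. This means that
$$
e_\delta\in H^0\bigl(X,\cO_X(D+t_\delta^*D)\bigr).
$$
As $D$ is ample, the dimension $d$ of this space does not depend on
$\delta$.

Choose $\rho$ with $\supp P+\supp S\subset\Pi_\rho$, and require that
\begin{equation}\label{shell}
e_\delta=0\qquad\text{for}\quad R<|\delta|\le R+2\rho .
\end{equation}
This imposes at most
$d\bigl((2R+4\rho+1)^r-(2R+1)^r\bigr)=O(R^{r-1})$ linear conditions on the
$c_\gamma$. If they hold, then $E=E'+E''$, where $E'$ is supported in
$\Pi_R$ and $E''$ outside $\Pi_{R+2\rho}$. Now $PE'S$ is supported in
$\Pi_{R+\rho}$, and $PE''S$ is supported outside $\Pi_{R+\rho}$. Their sum
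is entire, so each of them is entire. Therefore $E'\in\cA_R$. If the
$c_\gamma$ are not all zero, the leading exponent of $E$ lies in $\Pi_R$,
and so $E'\ne0$. This proves (i).

By (i), the leading exponents of elements of $\cA$ have density one in
$\Gamma$, so they generate $\Gamma$. We can therefore choose
$L_1=L,\dots,L_r$ with linearly independent leading exponents. Different
monomials in these operators have different leading exponents, so the $L_i$
are algebraically independent. The existence of $r+1$ independent elements
would make $\dim\cA_R$ grow at least like $R^{r+1}$. This proves (ii).

Next, fix $\gamma\in\Gamma$. The left $K$-spans of $\cA_R$ and of
$T^\gamma\cA_R$ both have dimension $\dim\cA_R$, again because of the basis
with distinct leading exponents. Both lie in the space of operators
supported in $\Pi_{R+|\gamma|}$. By (i), they have a nonzero common element
when $R$ is large:
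$$
\sum_if_iT^\gamma A_i=\sum_jg_jA_j'\ne0,\qquad
f_i,g_j\in K,\quad A_i,A'_j\in\cA .
$$
We may assume that the $f_i$ are linearly independent over $\CC$ and that
$A_1\ne0$. Every solution of \eqref{sys} satisfies
$$
\Bigl(\sum_i\chi(A_i)f_i\Bigr)T^\gamma\psi
=\Bigl(\sum_j\chi(A'_j)g_j\Bigr)\psi ,
$$
and the coefficient on the left is nonzero if $\chi(A_1)\ne0$. To get (iii),
let $A$ be the product of the operators $A_1$ over a basis of $\Gamma$.

Finally, \eqref{Q} gives $I\cO\subset\cQ$ and $I'\cQ\subset\cO$. So
$E\cQ\subset\cQ$ implies $PES\cO\subset\cO$, which proves (iv).
\end{proof}

Part (iv) shows in particular that \emph{all} operators from $\DD$ that
preserve $\cQ$ commute with each other, as soon as one of them is
nondegenerate.

\subsection{Bloch eigenfunctions}
Choose $z_0\in V$ outside the $\Gamma$-translates of the divisors of
$\Theta$ and $\theta$. Multiplying $W$ on the right by a constant series, we
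normalize its symbol by $\varphi(z_0,x)=1$. We may also assume that
$\theta(z_0)=1$.

\begin{theorem}\label{bloch}
The series $\varphi(z,x)$ converges for $x$ in a nonempty open subset of
$\operatorname{Hom}(\Gamma,\CC^\times)$. For such $x$ it is a Bloch function
of $z$, the product $\Theta\varphi$ is entire, and \eqref{eigen} holds for
all $E\in\cA$ with $B=B_E$.
\end{theorem}

\begin{proof}
Choose $E_1,\dots,E_p\in\cA$ whose leading exponents
$\gamma_1,\dots,\gamma_p$ generate $\Gamma$. Scale them so that their
leading coefficients are $\theta(z)/\theta(z+\gamma_i)$. There is a basis
$\epsilon_1,\dots,\epsilon_r$ of $\Gamma$, consisting of vectors of negative
height, whose monoid contains $C$ and all the sets $\supp E_i-\gamma_i$. To
see this, refine the arrangement of hyperplanes dual to these finitely many
generators to a unimodular fan, and dualize the cone containing $-h$. Then
$\varphi$ is a power series in the variables $v_j=x^{\epsilon_j}$.

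For an antilinear form $y$, consider the functions $\phi$ such that
$\Theta\phi$ is entire and
$\phi(z+\lambda)=b_\lambda e^{y(\lambda)}\phi(z)$. Since $D$ is ample, this
space has a basis $\phi_l(z,y)$ depending holomorphically on $y$ near $0$.
Put $y(v)=\sum y_\gamma x^\gamma$. By \eqref{beta} and induction on the
order in $v$,
$$
\varphi=\sum_lc_l(v)\,\phi_l(z,y(v))
$$
with formal power series $c_l$. Together with
$\mu_i(v)=x^{-\gamma_i}B_{E_i}(x)$, the series $c_l$ and $y$ solve the
equations
\begin{equation}\label{impl}
\sum_\gamma e_{i,\gamma}(z)\,x^{\gamma-\gamma_i}\varphi(z+\gamma)
=\mu_i\varphi(z),\qquad \varphi(z_0)=1 .
\end{equation}
Here $e_{i,\gamma}$ are the coefficients of $E_i$, and $z$ runs over all
points away from the poles. Each equation is holomorphic in $(c,y,\mu,v)$.
At $v=0$ we have $\varphi=\theta$, $y=0$ and $\mu_i=1$.

We claim that at this point the differential of the system with respect to
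$(c,y,\mu)$ is injective. For a vector $(\dot c,\dot y,\dot\mu)$ in its
kernel, write the variation of $\varphi$ as $\theta u$. Then
$$
u(z+\lambda)=u(z)+\dot y(\lambda),\qquad
u(z+\gamma_i)=u(z)+\dot\mu_i,\qquad u(z_0)=0 .
$$
The derivatives of $u$ are thus rational functions on $X$ invariant under
the dense subgroup $\Gamma$, so they are constant. Hence $\dot y$ is both
linear and antilinear, which gives $\dot y=0$. Then $u=0$, and so
$\dot\mu=0$ and $\dot c=0$.

We can therefore select finitely many of the equations \eqref{impl} with an
invertible Jacobian matrix. By the implicit function theorem, their formal
solution is unique and converges for small $v$.

For any $E\in\cA$, the operator $\Theta E\Theta$ is entire, so we may put
$z=z_0$ in the formal identity \eqref{eigen}. This shows that $B_E(x)$
converges for the same small $v$ with all $v_j\ne0$. Hence \eqref{eigen}
holds as an identity of functions.
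\end{proof}

\begin{remark}
Apart from the statements involving $L$ or $\cQ$, the proofs of Theorems
\ref{alin} and \ref{bloch} use only that $P,S$ is an admissible pair and
that $\Gamma$ is Zariski dense in $X$.
\end{remark}

\section{Elliptic Macdonald--Ruijsenaars operators and their deformation}

Let $\sigma$ be the Weierstrass function of a lattice $\Omega\subset\CC$,
and let $\hbar$ have infinite order in $\CC/\Omega$.

\subsection{Root systems}
For a linear form $\alpha$ on $V$, let $\cM_\alpha$ consist of the
meromorphic functions having no pole along any of the hyperplanes
$\alpha(z)\in\hbar\ZZ$. We start with a form of the rank one argument from
\cite[Section 2]{C}.

\begin{lemma}\label{refl}
Let $s$ be a reflection of $V$ with $\alpha\circ s=-\alpha$, and let
$m\ge1$. Suppose that $H=\sum a_\gamma T^\gamma$ commutes with $s$ and that
$\alpha(\gamma)\in\{0,\pm\hbar\}$ on $\supp H$. Suppose also that
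$\alpha a_\gamma\in\cM_\alpha$, and that $a_\gamma$ vanishes for
$\alpha(z)=m\hbar$ whenever $\alpha(\gamma)=\hbar$. Then $H$ preserves
$$
\cQ_\alpha=\{f\in\cM_\alpha:\ f(z)=f(sz)\ \text{ for }
\alpha(z)=\hbar,\dots,m\hbar\}.
$$
\end{lemma}

\begin{proof}
Split $f\in\cQ_\alpha$ into its even and odd parts $f_\pm$. The function
$Hf_+$ is even and has at most a simple pole along $\alpha=0$, so it has no
pole there. The function $f_-$ vanishes for $\alpha=j\hbar$ with $|j|\le m$.
Hence $Hf_-$ has no pole along $\alpha=0$, and each of its terms vanishes
for $\alpha=\hbar,\dots,m\hbar$.
\end{proof}

Let $\Phi$ be a reduced irreducible root system with coweight lattice
$P^\vee$ and a nonzero minuscule coweight $\pi$. Let $m_\alpha\ge1$ be
integers invariant under the Weyl group. We take $V=P^\vee\otimes\CC$,
$\Lambda=P^\vee\otimes\Omega$ and $\Gamma=\hbar P^\vee$. The elliptic
Macdonald--Ruijsenaars operator \cite{R,KH} is
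\begin{equation}\label{mr}
H=\sum_\nu\ \prod_{\alpha\in\Phi:\,\alpha(\nu)=1}
\frac{\sigma(\alpha(z)-m_\alpha\hbar)}{\sigma(\alpha(z))}\;T^{\hbar\nu},
\end{equation}
where $\nu$ runs over the Weyl group orbit of $\pi$. Put
\begin{equation}\label{thetas}
\Theta_0=\prod_{\alpha>0}\sigma(\alpha(z))^{m_\alpha},\qquad
\Theta_1=\prod_{\alpha>0}\ \prod_{|j|\le m}\sigma(\alpha(z)-j\hbar),
\end{equation}
with $m=\max m_\alpha$.

\begin{prop}\label{roots}
The operator $L=\Theta_0^{-1}H\Theta_0$ lies in $\DD$ and is nondegenerate
and tame.
\end{prop}

\begin{proof}
The coefficients of $L$ are products of elliptic functions of the form
$\sigma(w-m_\alpha\hbar)\sigma(w+\hbar)^{m_\alpha}/\sigma(w)^{m_\alpha+1}$
with $w=\alpha(z)$. All the $\hbar\nu$ are vertices, and they generate a
subgroup of finite index in $\Gamma$, so $L$ is nondegenerate.

For each $\alpha>0$ we have $\Theta_1\cO\subset\cQ_\alpha$. By Lemma
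\ref{refl} and interpolation, the coefficients of $H^N\Theta_1$ lie in
$\cM_\alpha$. Their divisors are $\Lambda$-invariant, because $L\in\DD$.
Their poles can lie only on the hyperplanes $\alpha(z)\in\hbar\ZZ+\Omega$,
and $\alpha(\Lambda)=\Omega$. So they have no poles at all. Therefore
$\Theta_0L^N\Theta_1=H^N\Theta_1\Theta_0$ is entire for all $N$.
\end{proof}

Thus \eqref{mr} is algebraically integrable. The proof uses neither Hecke
algebras nor the commuting operators of \cite{R,KH}.

\subsection{Deformed $A_n$ system}
Let $m\ge1$ be an integer. Let $V=\CC^{n+1}$, with coordinates
$z_0,\dots,z_n$ and standard basis $e_0,\dots,e_n$, and let
$\Lambda=\Omega^{n+1}$. Put
$$
\delta_0=m\hbar,\quad\kappa_0=\hbar,\qquad
\delta_i=\hbar,\quad\kappa_i=m\hbar\quad(1\le i\le n),
$$
and let $\Gamma$ be generated by the vectors $\delta_ie_i$. Consider
\begin{equation}\label{def}
H=\sum_{i=0}^na_iT^{\delta_ie_i},\qquad
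a_i=\sigma(\kappa_i)\prod_{j\ne i}
\frac{\sigma(z_i-z_j-\kappa_j)}{\sigma(z_i-z_j)} .
\end{equation}
Up to a constant factor, this is the elliptic operator proposed in
\cite[Section 7]{C}, written with all poles placed on the diagonals. Define
$\Theta_0$ and $\Theta_1$ by \eqref{thetas} for the forms
$\alpha=z_i-z_j$, $i>j$. Their multiplicities are $m_{ij}=m_{ji}=m$ if
$j\ge1$, and $m_{i0}=m_{0i}=1$.

\begin{theorem}\label{dalin}
The operator \eqref{def} is algebraically integrable: the operator
$L=\Theta_0^{-1}H\Theta_0$ lies in a commutative ring with the properties of
Theorem \ref{alin}, with $r=n+1$. The ring $\Theta_0\cA\Theta_0^{-1}$, which
contains $H$, has a family of entire joint eigenfunctions
$e^{\langle k,z\rangle}\Theta_0(z)\varphi(z,k)$. Here $\varphi$ is a Bloch
function, and $k$ ranges over a nonempty open subset of $V^*$.
\end{theorem}

\begin{proof}
Since $m_{ij}\delta_i=\kappa_j$ for $i\ne j$, the coefficients of $L$ are
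periodic. It is clear that $L$ is nondegenerate. To repeat the proof of
Proposition \ref{roots}, we need for each $\alpha$ an $H$-invariant space
between $\Theta_1\cO$ and $\cM_\alpha$. For $\alpha=z_i-z_j$ with
$i,j\ge1$, it is given by Lemma \ref{refl}. For $\alpha=z_i-z_0$ we take,
following \cite{C},
$$
\cQ_\alpha=\{f\in\cM_\alpha:\ f(z')=f(z'')\text{ for }z_i=z_0\},\qquad
z'=z+\hbar e_i,\quad z''=z+m\hbar e_0 .
$$

Let $f\in\cQ_\alpha$ and $z_i=z_0$, and put
$$
g=\prod_{l\ne0,i}\frac{\sigma(z_0-z_l-m\hbar)}{\sigma(z_0-z_l)} .
$$
The residues of $a_0$ and $a_i$ along $\alpha=0$ are
$\pm\sigma(\hbar)\sigma(m\hbar)g$. They are opposite, so
$Hf\in\cM_\alpha$.

Now compare $(Hf)(z')$ with $(Hf)(z'')$. For $l\ne0,i$, the two factors of
$a_l$ involving $z_0$ and $z_i$ have the product
$\sigma(z_l-z_0-(m+1)\hbar)/\sigma(z_l-z_0)$ at both points. So
$a_l(z')=a_l(z'')$. Also $f(z'+\hbar e_l)=f(z''+\hbar e_l)$, and hence these
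terms agree. For the two remaining terms,
$$
a_i(z')=a_0(z'')=0,\qquad a_0(z')=a_i(z'')=\sigma((m+1)\hbar)\,g,
$$
and both nonzero coefficients multiply $f(z+\hbar e_i+m\hbar e_0)$. Thus
$Hf\in\cQ_\alpha$.

As before, it follows that $\Theta_0L^N\Theta_1$ is entire for all $N$. So
$L$ is tame, with $\Theta$ a multiple of $\Theta_0\Theta_1$, and Theorems
\ref{alin} and \ref{bloch} apply. Since $S\in I$, the series $\Theta_0W$ is
entire. Hence so are the eigenfunctions.
\end{proof}

\subsection{Several steps on one elliptic curve}
The results of Sections 3 and 4 also apply to data with arbitrarily many
continuous parameters. Let $X=\CC/\Omega$, and let $\Gamma\subset\CC$ be any
finitely generated subgroup with infinite image in $X$. For $i=1,\dots,M$
choose $p_i,q_i\in\CC$, $c_i\in\CC^\times$, and $\gamma_i\in\Gamma$ of
positive height. Assume that the $3M$ points $p_i$, $p_i+\gamma_i$, $q_i$
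are distinct in $X$, and let $\Theta$ have simple zeros at these points. Let
$\cQ$ consist of the functions $f$ with at most simple poles on the sets
$q_i+\Omega$ and no other poles, such that
$$
f(p_i+\gamma_i+\omega)=c_if(p_i+\omega)\qquad
(\omega\in\Omega,\ i=1,\dots,M).
$$
Put $\theta=\prod_i\sigma(z-p_i-\gamma_i)/\sigma(z-q_i)$ and
$$
S=\theta+\sum_is_iT^{-\gamma_i},\qquad
P=\theta^{-1}-\sum_i\rho_iT^{-\gamma_i}.
$$
Here $s_i$ is an entire function with
$s_i(p_i+\gamma_i+\omega)=c_i\theta(p_i+\omega)$ that vanishes at all other
points of the sets $p_j+\Omega$ and $p_j+\gamma_j+\Omega$. The function
$\rho_i$ has only simple poles, located on $p_i+\gamma_i+\Omega$, with the
same residues there as $c_i\theta^{-1}$. It vanishes on the sets
$q_j+\gamma_i+\Omega$. Such functions exist by the theorems of Weierstrass
and Mittag-Leffler.

By construction, $S\cO\subset\cQ$ and $P\cQ\subset\cO$. The space $\cQ$ is
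$\Omega$-invariant and lies between $\Theta\cO$ and $\Theta^{-1}\cO$, so the
pair $P,S$ is admissible. By the remark at the end of Section 4, formula
\eqref{A} defines, for every choice of the data, a commutative ring of
difference operators with elliptic coefficients. It has rank one and
transcendence degree $r=\operatorname{rank}\Gamma$.

\begin{thebibliography}{HLNR}

\bibitem[BC]{BC} Yu.~Berest, O.~Chalykh, \emph{Deformed Calogero--Moser
operators and ideals of rational Cherednik algebras}, Comm. Math. Phys.
\textbf{400} (2023).

\bibitem[B]{B} E.~Billey, \emph{Algebraic nested Bethe ansatz for the
elliptic Ruijsenaars model}, preprint (1998).

\bibitem[BL]{BL} C.~Birkenhake, H.~Lange, \emph{Complex Abelian Varieties},
2nd ed., Springer, 2004.

\bibitem[BEG]{BEG} A.~Braverman, P.~Etingof, D.~Gaitsgory, \emph{Quantum
integrable systems and differential Galois theory}, Transform. Groups
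\textbf{2} (1997); arXiv:alg-geom/9607012.

\bibitem[C]{C} O.~Chalykh, \emph{Macdonald polynomials and algebraic
integrability}, Adv. Math. \textbf{166} (2002), 193--259.

\bibitem[CEO]{CEO} O.~Chalykh, P.~Etingof, A.~Oblomkov, \emph{Generalized
Lam\'e operators}, Comm. Math. Phys. \textbf{239} (2003), 115--153;
arXiv:math/0212029.

\bibitem[CV]{CV} O.~Chalykh, A.~Veselov, \emph{Commutative rings of partial
differential operators and Lie algebras}, Comm. Math. Phys. \textbf{126}
(1990), 597--611.

\bibitem[FV]{FV} G.~Felder, A.~Varchenko, \emph{Algebraic integrability of
the two-body Ruijsenaars operator}, Funct. Anal. Appl. \textbf{32} (1998);
arXiv:q-alg/9610024.

\bibitem[GW]{GW} F.~Gesztesy, R.~Weikard, \emph{Picard potentials and Hill's
equation on a torus}, Acta Math. \textbf{176} (1996), 73--107.

\bibitem[HLNR]{HLNR} M.~Halln\"as, E.~Langmann, M.~Noumi, H.~Rosengren,
\emph{Higher order deformed elliptic Ruijsenaars operators}, Comm. Math.
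Phys. \textbf{392} (2022); arXiv:2105.02536.

\bibitem[KH]{KH} Y.~Komori, K.~Hikami, \emph{Affine $R$-matrix and the
generalized elliptic Ruijsenaars models}, Lett. Math. Phys. \textbf{43}
(1998).

\bibitem[K]{K} I.~Krichever, \emph{Characterizing Jacobians via trisecants
of the Kummer variety}, Ann. of Math. \textbf{172} (2010), 485--516;
arXiv:math/0605625.

\bibitem[KS]{KS} I.~Krichever, T.~Shiota, \emph{Abelian solutions of the
soliton equations and geometry of abelian varieties}, arXiv:0804.0794.

\bibitem[KZ]{KZ} I.~Krichever, A.~Zabrodin, \emph{Spin generalization of the
Ruijsenaars--Schneider model, the non-abelian two-dimensionalized Toda
lattice, and representations of the Sklyanin algebra}, Russian Math. Surveys
\textbf{50} (1995).

\bibitem[R]{R} S.~N.~M.~Ruijsenaars, \emph{Complete integrability of
relativistic Calogero--Moser systems and elliptic function identities},
Comm. Math. Phys. \textbf{110} (1987), 191--213.

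\end{thebibliography}

\end{document}
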